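\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathrm i}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}

\title{The sorting probability of Young diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan, Pak and Panova conjectured that every Young diagram with $n$ squares, other than a row or a column, has sorting probability $O(n^{-1/2})$. We prove this up to a power of $\log n$, with no restriction on the shape, and we show that the exponent $1/2$ is optimal.
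\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda=(\lambda_1,\lambda_2,\ldots)$ be a partition of $n$, identified with its Young diagram $\{(i,j)\colon 1\le j\le\lambda_i\}$. The \emph{content} of the square $(i,j)$ is $j-i$. A \emph{standard Young tableau} of shape $\lambda$ is a filling of the diagram by $1,\ldots,n$ that increases along rows and columns. We write $f^\lambda$ for the number of such fillings, and $f^{\lambda/\mu}$ for the analogous number for a skew shape.

\medskip

Choose a standard Young tableau $T$ of shape $\lambda$ uniformly at random. The \emph{sorting probability} of $\lambda$ is
$$\delta(\lambda)=\min_{\mathbf a\ne\mathbf b}\,\bigl|\P(T(\mathbf a)<T(\mathbf b))-\P(T(\mathbf b)<T(\mathbf a))\bigr|,$$
where $\mathbf a$ and $\mathbf b$ are squares of $\lambda$. For example, three of the five tableaux of shape $(3,3)$ have $T(1,2)<T(2,1)$, so $\delta(3,3)=1/5$.

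\medskip

The same definition applies to linear extensions of any finite poset. The $1/3$--$2/3$ conjecture says that $\delta\le1/3$ unless the poset is a chain; Olson and Sagan \cite{OS} verified it for Young diagrams. Kahn and Saks \cite{KS} conjectured that $\delta\to0$ as the width grows. Chan, Pak and Panova \cite{CPP1} proved that $\delta(\lambda)\le C_{d,\varepsilon}/\sqrt n$ if $\lambda$ has $d$ rows, all of length at least $\varepsilon n$. They conjectured \cite[\S12]{CPP1} that
\begin{equation}\label{conj}
\delta(\lambda)\le C/\sqrt n
\end{equation}
for all $\lambda\ne(n),(1^n)$, with a universal constant $C$. Aires \cite{A} recently proved the Kahn--Saks conjecture, and together with work of Aires and Kahn \cite{AK} this gives $\delta(\lambda)\to0$. As far as we know, no bound of the form $n^{-\varepsilon}$ was available for general $\lambda$. Here we prove \eqref{conj} up to a power of $\log n$.

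\medskip

The usual method, going back to Linial \cite{Lin}, fixes one square and slides the other along a row until the probability passes $1/2$. For diagrams with many rows its steps are too large. We slide both squares together, as was done for two equal rows in \cite{CPP2}. We show that the probability is then very close to a polynomial of polylogarithmic degree in the displacement, on an interval of length almost $\sqrt n$. Since it lies between $0$ and $1$, its steps must be small.

\medskip

In Section \ref{new} we state the results and reduce the upper bound to four classes of shapes. Section \ref{prelim} has three lemmas, and Section \ref{rows} treats the first two classes. Section \ref{det} gives determinantal formulas for random tableaux. In Section \ref{saddles} we treat the other two classes by a theorem on saddle points, whose proof is deferred to Section \ref{proofs}.

\section{New bounds}\label{new}

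\begin{thm}\label{main}
There is a constant $C$ such that every partition $\lambda\ne(n),(1^n)$ of $n$ satisfies
$$\delta(\lambda)\le C\,\frac{(\log n)^{128}}{\sqrt n}.$$
\end{thm}

\begin{thm}\label{lower}
There is a constant $\kappa>0$ such that $\delta(2m+1,1^m)\ge\kappa/\sqrt m$ for all large $m$.
\end{thm}

So the largest sorting probability of a diagram with $n$ squares, rows and columns excepted, is $n^{-1/2+o(1)}$. We have not optimized the power of the logarithm. We do not remove it, and \eqref{conj} in its exact form remains open.

\medskip

From now on $n$ is large, and \emph{with high probability} means with probability $1-O(n^{-10})$. The letters $C$ and $\kappa$ denote large and small positive constants. Put
$$x_j=\lambda_j-j,\qquad \Lambda=\log^3n,\qquad m_0=\Lambda^5.$$

\begin{prop}[A long row]\label{long}
If $n^{2/3}\le\lambda_1<n$, then $\delta(\lambda)=O(\sqrt n\log^5n/\lambda_1)$.
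\end{prop}

\begin{prop}[Sparse rows]\label{sparse}
Let $L\ge n^{3/4}$. Suppose that $[L,2L]$ contains $r\ge\max\{10m_0,\,n/(L\log^4n)\}$ of the $x_j$, and that no subinterval of length $\sqrt n\log^{32}n$ contains $m_0$ of them. Then $\delta(\lambda)=O(n^{-1/2}\log^{128}n)$.
\end{prop}

\begin{prop}[Nearly balanced shapes]\label{balanced}
If at most $n/\log^2n$ squares have content larger than $\sqrt n\log^{86}n$ in absolute value, then $\delta(\lambda)=O(n^{-1/2}\log^{123}n)$.
\end{prop}

\begin{prop}[Dense rows]\label{dense}
Let $L\ge\sqrt n\log^{86}n$ and $J=Ln^{-1/4}\log^{46}n$. If a subinterval of $[L,2L]$ of length $J$ contains at least $m_0$ of the $x_j$, then $\delta(\lambda)=O(n^{-1/2}\log^{116}n)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that Proposition \ref{balanced} does not apply. After conjugating $\lambda$ if necessary, at least $n/(2\log^2n)$ squares have content larger than $\sqrt n\log^{86}n$. Sort the rows containing them into dyadic classes. We find $L\ge\sqrt n\log^{86}n$ such that $[L,2L]$ contains $r\ge n/(L\log^4n)$ of the $x_j$.

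If Proposition \ref{dense} does not apply either, then $r\le2m_0L/J$. This forces $L\ge n^{3/4}$, and so $J\ge\sqrt n\log^{46}n$. If $r\ge10m_0$, use Proposition \ref{sparse}. Otherwise $\lambda_1\ge n/(10\log^{19}n)$, and we use Proposition \ref{long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
A tableau is a shuffle of an arm of length $2m$ with a leg of length $m$. The $p$-th square of the arm precedes the $q$-th square of the leg if and only if $X\ge p$, where $X$ counts the arm squares among the first $k=p+q-1$ squares of the shuffle. The variable $X$ is hypergeometric. It has mean $2k/3$, variance $\sigma^2\asymp\min\{k,3m-k\}$, and third cumulant $\kappa_3$ with $|\kappa_3|\le\sigma^2/3$.

It is a sum of independent Bernoulli variables \cite{VM}, so its one-term Edgeworth expansion has error $O(\sigma^{-2})$ \cite{Mik}. For $e=p-1/2-2k/3\in[-1,1]$ this gives
$$\P(X<p)=\frac12+\frac{e+\kappa_3/(6\sigma^2)}{\sqrt{2\pi}\,\sigma}+O(\sigma^{-2}).$$
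We have $|e|\ge1/6$, so the numerator is at least $1/9$ in absolute value and has the sign of $e$. By monotonicity in $p$, this settles all cases in which $\sigma$ exceeds a constant. In the other cases $k$ or $3m-k$ is bounded. The probabilities then converge to finitely many fractions whose denominators are powers of $3$, and none of these is $1/2$.
\end{proof}

\section{Preliminary lemmas}\label{prelim}

Replace $T$ by a uniformly random increasing filling of $\lambda$ with reals from $[0,1]$. The relative order of its entries is a uniform standard Young tableau. The filling $U=-\log(1-T)$ has density proportional to $e^{-\sum U}$ on a convex cone, so linear combinations of its entries have log-concave laws. Times $t$ and $s$ are always related by $t=1-e^{-s}$. Let $\lambda(t)$ be the diagram $\{T\le t\}$, with row lengths $X_j(t)$.

We use the FKG inequality in the following form. The restriction of $T$ to a lower set of squares is stochastically smaller than a uniform increasing filling of that set, and its restriction to an upper set is stochastically larger.

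\begin{lemma}\label{poly}
Let $F$ take values in $[0,1]$ on the integers of $[-R,R]$, and suppose that it differs there by $O(n^{-4})$ from a polynomial of degree $d\le\sqrt{R}/2$. Then $F(1)-F(0)=O(d^2/R+n^{-4})$.
\end{lemma}

\begin{proof}
We may take $R$ to be an integer and the polynomial to be real. If its maximum modulus on $[-R,R]$ is $M$, then Markov's inequality bounds its derivative by $d^2M/R$. Hence $M\le2+M/2$.
\end{proof}

\begin{lemma}\label{lc}
If $Z>0$ has a log-concave law, then $\P(Z>\E Z/6)>3/4$. Hence $\P(Y<Z)>1/2$ whenever $Y\ge0$ and $\E Z\ge24\,\E Y$.
\end{lemma}

\begin{proof}
The function $\log\P(Z>x)$ is concave and vanishes at $0$. So $\P(Z>x)\le3/4$ implies $\P(Z>kx)\le(3/4)^k$ for $k\ge1$, and then $\E Z<6x$. For the second claim, note that $\P(Y>4\E Y)\le1/4$.
\end{proof}

\begin{lemma}\label{conc}
With high probability, $|X_j(t)-t\lambda_j|\le2\sqrt n\log n$ for all $j$ and $t$.
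\end{lemma}

\begin{proof}
Let $(a)_k$ be the falling factorial, and put $h^*_k(\mu)=(|\mu|)_kf^{\mu/(k)}/f^\mu$. The ratio here is the probability that $1,\ldots,k$ lie in the first row, so $\E h_k^*(\lambda(t))=t^kh_k^*(\lambda)$. By \cite[Theorems 8.1, 11.1, 12.1]{OO},
$$h_k^*(\mu)=\!\!\sum_{j_1\ge\dots\ge j_k}\!\!\mu_{j_1}(\mu_{j_2}-1)\cdots(\mu_{j_k}-k+1),\qquad \sum_k\frac{h_k^*(\lambda)}{(z)_k}=\prod_j\frac{z+j}{z+j-\lambda_j}.$$
The terms of the first sum are nonnegative, so $h_k^*(\mu)\ge(\mu_1)_k$. In the second, set $z=b=\lambda_1$ and treat the at most $2n/b$ rows longer than $b/2$ separately. This gives $h_k^*(\lambda)\le b^k(e(b+1))^{2n/b}$. For $u=\sqrt n\log n\le b$ and $k=\lceil u/2\rceil$ we get
$$\P(X_1(t)\ge tb+u)\le\Bigl(1+\frac u{2b}\Bigr)^{-k}(e(b+1))^{2n/b}\le e^{-\kappa\log^2n}.$$
For $u>b$ the probability is zero. The bound holds for every shape with at most $n$ squares.

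The upper bound for $X_j$ follows by FKG from the shape $(\lambda_j,\lambda_{j+1},\ldots)$. The lower bound follows from the $j\times\lambda_j$ rectangle, rotated by $180^\circ$. Finish with a union bound over $j$ and $t\in n^{-1}\mathbb Z$.
\end{proof}

\section{Long rows and sparse rows}\label{rows}

\begin{proof}[Proof of Proposition \ref{long}]
Put $b=\lambda_1$. Lowering $k$ entries of $U$ by $x$ multiplies the density by $e^{kx}$, provided that the result stays in the cone. Therefore an entry exceeds the maximum of its predecessors by at most $1$ on average, and
\begin{equation}\label{gap}
\P(U(1,p+1)-U(1,p)>x)\le e^{-x(b-p)}.
\end{equation}
The sum of all entries of $U$ has mean $n$. By FKG, the sum of the first row has mean at most $b$. So there is a square $\mathbf a$ outside the first row with $\E U(\mathbf a)\ge1$. Choose a minimal one. Its predecessors outside the first row have mean less than $1$, and a predecessor in the first row has mean at most $2$. Hence $\E U(\mathbf a)\le4$.

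By Lemmas \ref{lc} and \ref{conc} and Markov's inequality, $\P(U(1,p)<U(\mathbf a))$ passes $1/2$ between $p$ and $p+1$ for some $p\in[\kappa b,(1-\kappa)b]$. It suffices to bound $\P(U(1,p)<U(\mathbf a)<U(1,p+1))$.

Let $\epsilon=(\log^2n)/b$, and let $\mathcal A$ be this event intersected with
$$U(1,p+1)\le e^\epsilon U(1,p),\qquad \sum_jU(1,j)=\int_0^\infty(b-X_1)\,ds\ge b-\sqrt n\,\Lambda.$$
Both conditions hold with high probability, by \eqref{gap} and Lemma \ref{conc}. For integers $0\le k\le(\epsilon\sqrt n\Lambda)^{-1}$, multiply the first row by $e^{-k\epsilon}$. This preserves the cone, and on $\mathcal A$ it multiplies the measure by at least
$$\exp\bigl(-k\epsilon b+(1-e^{-k\epsilon})(b-\sqrt n\Lambda)\bigr)\ge e^{-2}.$$
The images of $\mathcal A$ are disjoint, because the $k$-th has $k\epsilon<\log(U(\mathbf a)/U(1,p))<(k+1)\epsilon$. Thus $\P(\mathcal A)=O(\epsilon\sqrt n\Lambda)$.
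\end{proof}

\begin{proof}[Proof of Proposition \ref{sparse}]
Let $W=\sqrt n\log^{17}n$. Cut the set of $x_j\in[L,2L]$ into \emph{clusters} at the gaps of length at least $W$. Each cluster has fewer than $m_0$ elements, and diameter less than $m_0W$. Discard the first and last clusters. Among the rest there are two consecutive ones whose union has diameter
$$\Delta=O(m_0L/r)=O(L^2n^{-1}\log^{19}n).$$
Let $h$ be the last row of the upper one, and put $L'=\lambda_{h+1}$.

\emph{The crossing.} Let $v=\lfloor(\lambda_h-L')/2\rfloor$ and $F(q)=\P(T(h,q+v)<T(h+1,q))$. By Lemma \ref{conc}, $F(q)$ is close to $0$ for $q\approx0.4L'$ and close to $1$ for $q\approx0.6L'$. Choose $q$ in between with $F(q)\le1/2\le F(q+1)$, and put $t_0=q/L'$. By the same lemma, $(q+v)/\lambda_h=t_0+O(W/L)$.

\emph{Free clusters.} Condition on all other rows, and on the entries of the two clusters outside $[\frac14,\frac34]$. For one cluster, with $m$ rows, let $a_j$ and $b_j$ be the values of $\xi_j=X_j-j$ at times $\frac14$ and $\frac34$. Call the uniform increasing filling of this skew shape by reals from $[\frac14,\frac34]$ the \emph{free} law. With $\pi_t(k)=t^k/k!$, Aitken's determinant shows that the free probability of a configuration $\xi$ at time $t$ is
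\begin{equation}\label{KM}
\det[\pi_{t-1/4}(\xi_k-a_j)]\,\det[\pi_{3/4-t}(b_j-\xi_k)]\,/\det[\pi_{1/2}(b_k-a_j)].
\end{equation}
We have $f^{\nu/\mu}\ge|\nu/\mu|!/\prod h$, where the product is over the hook lengths in $\nu$ of the squares of $\nu/\mu$ \cite{MPP}. A hook here is at most its arm plus $m$, so
\begin{equation}\label{detlow}
\det[\pi_{1/2}(b_k-a_j)]\ge(n+1)^{-m^2}\prod_j\pi_{1/2}(b_j-a_j).
\end{equation}
Thus the free law is that of $m$ independent rows, conditioned on an event of probability at least $(n+1)^{-m^2}$. Suppose that the data we conditioned on obey Lemma \ref{conc}. By Hoeffding's inequality, with high probability every free row stays within $W/100$ of $t\lambda_j$. It is then compatible with the neighbouring clusters. So, at a cost of $O(n^{-10})$, we may replace the two clusters by independent free ones.

\emph{Translation.} Put $R=L^2/(m_0W(\Delta+m_0W))$, so that $\kappa\sqrt n/\log^{64}n\le R=o(L)$ and $R\Delta/L\le W$. For free clusters, $F(q)$ is an integral over the time $t=T(h,q+v)$ of a sum over the configurations with $\xi_h=q+v-h-1$ and $\xi_{h+1}<q-h-1$. The summand is the product of the two expressions \eqref{KM}, with $\xi_h$ raised by $1$ in the second determinant.

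We obtain $F(q+\tau)$ by replacing every $\xi_k$ by $\xi_k+\tau$, and $t$ by $t+\tau/L'$. For $|\tau|\le R$ we may, with error $O(n^{-10})$, restrict the unshifted variables to $|t-t_0|\le CW/L$ and $|\xi_k-t\lambda_k|\le CW$.

Expand the determinants in the numerators, and let $\tau$ be complex with $|\tau|\le 2R$. Each term is a product over $k$ of factors
$$\pi_{t+\tau/L'-1/4}(\xi_k+\tau-a_j)\,\pi_{3/4-t-\tau/L'}(b_{j'}-\xi_k-\tau).$$
The logarithmic derivative of such a factor is $(\eta-\log\eta)-(\eta'-\log\eta')+O(1/L)$, where
$$\eta=\frac{\xi_k+\tau-a_j}{L'(t-1/4)+\tau},\qquad\eta'=\frac{b_{j'}-\xi_k-\tau}{L'(3/4-t)-\tau}.$$
Both $\eta$ and $\eta'$ equal $\lambda_k/L'+O(m_0W/L)$, and $\lambda_k/L'=1+O(\Delta/L)$. So the logarithmic derivative is $O(1/R)$, and each term changes by a factor $e^{O(m_0)}$ on the disc.

At $\tau=0$, the absolute values of the numerator terms of a cluster sum to at most $Cn$ times the permanent of $[\pi_{1/2}(b_k-a_j)]$. Its largest term is the diagonal one, since $\pi_{1/2}$ is log-concave. By \eqref{detlow}, our holomorphic function of $\tau$ is therefore bounded by $n^{O(m_0^2)}$. Truncate its Taylor series at degree $\log^{32}n$ and average over the conditioning. Lemma \ref{poly} gives $F(q+1)-F(q)=O(R^{-1}\log^{64}n)$.
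\end{proof}

\section{Determinantal formulas}\label{det}

The determinantal structure of $T$ was found by Gorin and Rahman \cite{GR}. We derive it in the form that we need.

Call $\xi_j=X_j(t)-j$, $1\le j\le n$, the \emph{particles}, and let $N_c$ be the number of particles in $[c,\infty)$. Write $[h,c]$ for the square in row $h$ with content $c\ge1$. It belongs to $\lambda(t)$ if and only if $N_c\ge h$. An integer that is not of the form $x_j$, $j\ge1$, is a \emph{hole}. Put $P(z)=\prod_{j\le n}(z-x_j)$ and
$$E_c(z)=\frac{e^{sz}P(z)}{\prod_{u=-n}^{c-1}(z-u)}=e^{sz}\,\frac{\prod_{x_j\ge c}(z-x_j)}{\prod_{\text{holes }u<c}(z-u)}.$$
For $c\ge1$ this function has $c$ more poles than zeros. Write $\PP$ for the sum of all principal parts of a function. Let $V$ be the span of the functions $1/(z-x_j)$, $j\le n$, and let $V_c$ be the span of those with $x_j\ge c$. Define vectors, functionals and operators by
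$$|a\rangle=\PP(1/E_a)\in V_a,\qquad\langle b|g\rangle=\sum_{u=-n}^b\operatorname*{Res}_{z=u}E_{b+1}(z)g(z),\qquad M_c=\sum_{a\ge c}|a\rangle\langle a|.$$

If $\mu=\lambda(t)$ has a corner $\mathbf c$ of content $b$, let $\rho_b=\frac{1-t}t|\mu|f^{\mu-\mathbf c}/f^\mu$. Otherwise let $\rho_b=0$. The ratio $f^{\mu-\mathbf c}/f^\mu$ is the probability that the hook walk of \cite{GNW} ends in $\mathbf c$, and $\rho_b$ is the rate at which $\mathbf c$ is removed as $s$ decreases.

\begin{lemma}\label{formulas}
Let $1\le c\le b$.
\begin{enumerate}
\item[(a)] We have $\E(1-\gamma)^{N_c}=\det(I-\gamma M_c)$, and $\E[\rho_b(1-\gamma)^{N_c-1}(1-\beta)^{N_c-N_b}]$ is the coefficient of $\epsilon$ in
$$\det\Bigl(I-\gamma M_c-(1-\gamma)\beta\sum_{c\le a<b}|a\rangle\langle a|+\epsilon|b\rangle\langle b-1|\Bigr).$$
\item[(b)] We have $\partial_s\tr M_c^k=k\langle c-1|M_c^{k-1}|c\rangle$.
\item[(c)] For $g\in V_c$ we have $(I-M_c)g=\PP(E_c^{-1}\PP(E_cg))$.
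\item[(d)] The variable $N_c$ is distributed as a sum of independent Bernoulli variables.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_k(a)=\P(\mathrm{Bin}(x_k+n,t)=a+n)$. Let $p_l$ be the polynomial of degree less than $n$ with $\sum_aw_k(a)p_l(a)=\one_{k=l}$; it exists because binomial averaging preserves the degree of a polynomial. For $|\mu|=m$,
$$\P(\lambda(t)=\mu)=\binom nmt^m(1-t)^{n-m}\frac{f^\mu f^{\lambda/\mu}}{f^\lambda}=\det[w_k(\xi_j)]\det[p_k(\xi_j)].$$
Indeed, the two sides are proportional by the formulas of Frobenius and Aitken, and both sum to $1$. By the Frobenius formula, multiplying by $\rho_b$ replaces the argument $b$ by $b-1$ in the second determinant, and gives a factor $(b+n)(1-t)/t$.

Identify a vector $(f_k)$ with $g=\sum_kf_k/(P'(x_k)(z-x_k))$, and put $\nu_a=t^{a+n}(1-t)^{-a}/(a+n)!$. Computing residues gives $(w_k(a))_k=\nu_a|a\rangle$. Binomial inversion gives
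$$\sum_kp_k(b)f_k=t^{-b-n}\sum_{u=-n}^b\binom{b+n}{u+n}(t-1)^{b-u}(Pg)(u)=\nu_b^{-1}\langle b|g\rangle.$$
In particular $\sum_a|a\rangle\langle a|=I$. Since $\nu_{b-1}/\nu_b=(b+n)(1-t)/t$, part (a) is the Cauchy--Binet formula. Part (b) follows from (a) and $\partial_s\E(1-\gamma)^{N_c}=-\gamma\,\E[\rho_c(1-\gamma)^{N_c-1}]$. Newton's interpolation formula for $e^{sz}Pg$ at $-n,\ldots,c-1$ reads $\sum_{a<c}\langle a|g\rangle/E_a=E_c^{-1}\PP(E_cg)$, which gives (c).

For (d) we show that $\E\zeta^{N_c}$ has only real zeros. The matrix $[w_k(a)]$, suitably ordered, is totally nonnegative of full rank. It is a limit of matrices with positive maximal minors, so by Hurwitz's theorem we may assume that it has this property. A nonzero real vector orthogonal to its rows then has at least $n$ sign changes \cite{Kar}.

Suppose that $\zeta$ is a non-real zero. Put $\phi(a)=1$ for $a<c$ and $\phi(a)=\zeta$ for $a\ge c$. There is a polynomial $p\ne0$ of degree less than $n$ such that $\phi p$ is orthogonal to all $w_k$. So $\Re(e^{\I\vartheta}\phi p)$ has at least $n$ sign changes for almost every $\vartheta$. The average number of sign changes is $1/\pi$ times the sum of the angles between consecutive nonzero values of $\phi p$. Each root of $p$ contributes at most $\pi$ to this sum, and $\phi$ contributes less than $\pi$. This is a contradiction.
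\end{proof}

\section{Arcs of saddle points}\label{saddles}

For real $c$, and with principal branches, put
$$S(z)=sz+\log\Gamma(z-c+1)-\log\Gamma(z+1)+\sum_j\bigl(\log(z-x_j)-\log(z+j)\bigr).$$
For positive integers $c$ we have $e^S=E_c$. Critical points of this kind were used in \cite{BBFM} to find limit shapes and local limits of random tableaux.

A \emph{saddle} is a triple $(c,s,z)$ with $z=\alpha+\I y$, $y>0$, and $S'(z)=0$. Its \emph{height} is $H=\Im S(z)/\pi$. We also write $\theta=\Im\psi(z-c+1)$, where $\psi=\Gamma'/\Gamma$. Given a constant $B$, call the saddle \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] $n^{1/3}\le c\le\alpha/4$, \ $y\le\alpha\le4n$, \ $c/(B\alpha)\le s\le1$, \ and $cy^2/\alpha^2\ge\Lambda^4/B$.
\item[(R2)] $\Re S''(z)\ge c/(B\alpha^2)$, and $|S''(w)|\le Bc/\alpha^2$ for $|w-z|\le y/2$.
\item[(R3)] At most $c/\log n$ of the $x_j$ exceed $3\alpha/2$.
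\end{enumerate}
An \emph{arc} is a smooth family of saddles of constant height, parametrized by $c\in[c_1,c_2]$. Equivalently, it is a solution of
\begin{equation}\label{ode}
\frac{ds}{dc}=\frac\theta y,\qquad\frac{dz}{dc}=\frac{\psi'(z-c+1)-\theta/y}{S''(z)}
\end{equation}
that starts at a saddle. On a regular arc, $\theta\asymp y/\alpha$ and $dz/dc=O(y/c)$. Informally, an arc follows row $H$ of the growing diagram, and $\theta/\pi$ is the density of particles near its end.

\begin{thm}\label{arc}
Suppose that there is an arc of regular saddles over $[c_1,c_2]$, where $c_2\le Bc_1$, and that $\theta(c')\ge10^6\,\theta(c'')$ for some $c',c''\in[2c_1,c_2/2]$. Then $\delta(\lambda)=O(\Lambda^{12}/c_1)$, with a constant depending only on $B$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{balanced}]
Let $\varrho=\sqrt n\log^{87}n$, and rescale by $z=\varrho\hat z$, $c=n\hat c/\varrho$, $s=n\hat s/\varrho^2$. The derivative of the sum in $S$ is $\sum1/((z-k)(z-k+1))$, where $k$ runs over the contents of all squares. All but $o(n)$ of these are $o(\varrho)$. Therefore
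$$(\varrho^2/n)\,S'(z)\longrightarrow\hat s-\hat c/\hat z+1/\hat z^2$$
locally uniformly for $\Im\hat z>0$, and the equations \eqref{ode} converge as well. The limit has the arc
$$\sqrt{\hat s}=\frac1{\sin\varphi-\varphi\cos\varphi},\qquad\hat z=\frac{e^{\I\varphi}}{\sqrt{\hat s}},\qquad\hat c=\frac2{\tan\varphi-\varphi},\qquad 0<\varphi\le\frac\pi5.$$
On it $\theta=\varphi$, and the second derivative has real part $2|\hat z|^{-3}\sin\varphi\sin2\varphi>0$.

Fix a compact piece of this arc that is long enough for the condition on $\theta$ to hold with room to spare. By stability of differential equations, for large $n$ there is a true arc close to it. It satisfies (R1) and (R2) with an absolute $B$. Only $O(n/(\varrho\log^2n))$ of the $x_j$ exceed $3\alpha/2$, which gives (R3). Apply Theorem \ref{arc} with $c_1\asymp n/\varrho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
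Put $c_0=\sqrt n/\log^{80}n$ and $D=L/\log^2n$. Then $c_0L\ge n\log^6n$ and $c_0J^2/L^2=\Lambda^4$.

Call $(\alpha,y)$ \emph{heavy} if $[\alpha-y,\alpha+y]$ contains at least $100c_0y^2/L^2$ of the $x_j$. We are given a heavy pair with $y=J$. As long as there is a heavy pair $(\alpha',2y)$ with $|\alpha'-\alpha|\le2D$, move to it. At most $2n/L$ of the $x_j$ exceed $L/2$, so $y$ stays below $L/\log^3n$, and $\alpha$ moves by $o(L)$ in total. We stop at a heavy pair $(\alpha_0,y_0)$ with $J\le y_0=o(D)$. Let $\mathcal X$ be the set of $x_j$ within $2D$ of $\alpha_0$. By the stopping rule,
\begin{equation}\label{dens}
|\mathcal X\cap K|\le Cc_0y_0|K|/L^2\qquad\text{for every interval $K$ of length }|K|\ge y_0.
\end{equation}

Let $c\asymp c_0$, $|\alpha-\alpha_0|\le D$ and $y\le D$, and put $Q=\sum_{x\in\mathcal X}|z-x|^{-2}$. A row with $x_j<L/4$ contributes $O(\lambda_j/L^3)$ to $S''$ and to $\Im S'/y$. There are $O(n/L)$ other rows, and their terms outside $\mathcal X$ are $O(D^{-2})$. Hence
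\begin{equation}\label{approx}
\frac{\Im S'(z)}y=\frac c{\alpha^2}-Q+o\Bigl(\frac c{L^2}\Bigr),\qquad S''(z)=\frac c{\alpha^2}-\sum_{x\in\mathcal X}\frac1{(z-x)^2}+o\Bigl(\frac c{L^2}\Bigr).
\end{equation}
For $c=c_0$ and $\alpha=\alpha_0$, the first expression is negative at $y=y_0$ by heaviness, and positive at $y=Cy_0$ by \eqref{dens}. Take a zero in between, and choose $s$ so that $\Re S'=0$. Follow the arc from this saddle as $c$ decreases to $c_0/A$, where $A$ is a large constant.

Suppose that so far $y_0\le y\le D$ and $|\alpha-\alpha_0|\le D/2$. We have $Q\sim c/\alpha^2$. By \eqref{dens}, $y=O(y_0)$, and half of $Q$ comes from points with $|x-\alpha|=O(y)$. The constants here depend on $A$. It follows that
$$\Re S''(z)=\sum_{x\in\mathcal X}\frac{2y^2}{|z-x|^4}+o(Q)\ge\kappa Q.$$
By \eqref{approx}, $S''(z)$ is within $o(Q)$ of the disc with centre $Q$ and radius $Q$. So $\Re(1/S'')\ge(1-o(1))/(2Q)$. The numerator in \eqref{ode} is $-\I y(1+o(1))/\alpha^2$. Therefore
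$$dy/dc\le-y/(3c),\qquad dz/dc=O(y/c).$$
Thus $y$ increases and $z$ moves by $O(y_0)=o(D)$, so the arc extends to $c_0/A$. As $\theta\sim y/\alpha_0$, the condition on $\theta$ holds if $A$ is large.

We have verified (R2), and (R3) holds because $n/L=o(c/\log n)$. In (R1) only the bounds on $s$ remain. The set $\mathcal X$ contributes at most $(|\mathcal X|Q)^{1/2}=o(c/L)$ to $S'$, and the other terms of the sum contribute $O(n/(LD))=o(c/L)$. So $s\sim c/\alpha$, and Theorem \ref{arc} applies.
\end{proof}

\section{Proof of the arc theorem}\label{proofs}

Constants may now depend on $B$. Call a quantity \emph{negligible} if it is $O(e^{-\kappa\Lambda^4})$. Take a saddle on the arc with integer $c$, and put
$$\ell=\alpha-c,\qquad\omega=\alpha/\sqrt c,\qquad\cL=\{\Re w=\alpha\},$$
with $\cL$ oriented upwards. Note that $y/\omega\ge\kappa\Lambda^2$. We work at time $s+u$, where $u=O(\Lambda/y)$, and write $E$ for the function $E_c/|E_c(z)|$ at that time. Let $v=O(\alpha y^{-1}\log^2n)$ be a nonnegative integer. For $0\le a\le v+1$ put
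$$q_a(w)=\prod_{k=0}^{a-1}\frac{w-c-k}\ell,\qquad\text{so that}\qquad E_{c+a}=\frac{E_c}{\ell^aq_a}.$$
All contour integrals include the factor $1/(2\pi\I)$.

\begin{lemma}\label{contour}
There is a constant $r>0$ for which the following hold. Call the horizontal and vertical segments of length $2ry$ centred at $z$ and $\bar z$ \emph{local}.
\begin{enumerate}
\item[(a)] We have $\|E^{(k)}\|_{L^2(\cL)}=O(\omega^{1/2-k})$ for $k\le2$. Off the local segments, $E$ is negligible in $L^2(\cL)$ and in $L^\infty(\cL)$.
\item[(b)] There is a loop $\Sigma$ that winds once around each zero of $E$, meets $\cL$ only at $z$ and $\bar z$, and contains the horizontal local segments. The rest of $\Sigma$ has length $n^{O(1)}$ and distance at least $n^{-5}$ from $\cL$, and on it $q_a/E$ is negligible for all $a\le v$. Moreover, $\int_\Sigma|dw/E|=O(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R2), Taylor's formula and $u\omega=o(1)$, for small $r$ and real $|\xi|\le ry$ we have
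\begin{equation}\label{gauss}
|E(z+\I\xi)|\le Ce^{-\kappa\xi^2/\omega^2},\qquad|E(z+\xi)|^{-1}\le Ce^{-\kappa\xi^2/\omega^2}.
\end{equation}
These bounds persist, with other constants, within distance $\omega$ of the segments.

Next we show that $|E(\alpha+\I\eta)|$ increases for $0<\eta<y$ and decreases for $\eta>y$. Its logarithmic derivative is $\eta\Psi(\eta)/(\ell^2+\eta^2)$, where
$$\Psi=\sum_{x_j\ge c}\phi_{x_j}-\sum_{\text{holes }p<c}\phi_p,\qquad\phi_p(\eta)=\frac{\ell^2+\eta^2}{(\alpha-p)^2+\eta^2}.$$
Let $\Psi_1$ be the part with $x_j>\alpha+\ell$. It is increasing, and by (R3) both $\Psi_1$ and $\eta\Psi_1'$ are $O(c/\log n)$. Every term of $\Psi-\Psi_1$ is non-increasing, and its derivative varies by a bounded factor on $[y/2,2y]$. Also $\Psi(y)=0$, and $y\Psi'(y)=-(\ell^2+y^2)\Re S''(z)\le-\kappa c$. So $\eta\Psi'\le-\kappa c$ on $[y/2,2y]$. Outside this interval $\Psi_1$ is too small to change the sign of $\Psi$, which proves the claim.

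For $\eta\ge n^3$ we have $\Psi\le-c/2$, so $E$ decays faster than $\eta^{-2}$ there. The product formula for $E$ gives
\begin{equation}\label{strip}
|E(w)|\le C\,|E(\alpha+\I\max\{|\Im w|,1\})|\qquad\text{for }|\Re w-\alpha|\le n^{-5}.
\end{equation}
Part (a) now follows from \eqref{gauss} and Cauchy's estimates.

For (b), fix one side of $\cL$. Let $w^*$ be the point $\alpha\pm\ell$ on the opposite side, and put $E^\flat=E\cdot(\ell/(w-w^*))^v$. On our side $|q_a/E|\le1/|E^\flat|$ for $a\le v$. By \eqref{gauss}, the end of the upper horizontal segment lies in a component $\Omega$ of $\{|E^\flat|>e^{\kappa\Lambda^4},\ |w|<n^5\}$. By \eqref{strip}, $\Omega$ stays $n^{-5}$ away from $\cL$. On the circle $|w|=n^5$ we have $\log|E^\flat|=(s+u)\Re w+\mathrm{const}+O(1)$.

On the left, $\Omega$ therefore does not reach this circle. By the maximum principle it contains a pole, that is, a hole less than $c$. On the right there are no poles, so $\Omega$ reaches the circle, and we can continue along the circle to the point $n^5$.

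Along any line, the derivative of $\log|E^\flat|$ is rational of degree $O(n)$. By Crofton's formula, $\partial\Omega$ has length $n^{O(1)}$. Following a straight segment with detours along $\partial\Omega$, we obtain the required paths with length $n^{O(1)}$. Fold them into the closed upper half-plane by complex conjugation, and add their mirror images.
\end{proof}

\begin{lemma}\label{height}
At time $s+u$ we have $\E N_c=H+uy/\pi+O(1)$ and $\var N_c=O(\log n)$.
\end{lemma}

\begin{proof}
Let $A=\PP E$ and $K(w)=\int_\cL E(\zeta)\,d\zeta/(w-\zeta)$. Then $A=K$ to the right of $\cL$, and $A=K+E$ to the left. By Lemma \ref{contour}(a) and Fourier inversion, $K=O(1)$ and $K'=O(1/\omega)$ on both sides.

Let $M'$ be the restriction of $I-M_c$ to $V_c$, and let $d=\dim V_c$. By Lemma \ref{formulas}(c), the matrix of $M'$ is $A[x_l,x_k]/E'(x_l)$, where brackets denote a divided difference. So $d-\E N_c=\tr M'=\oint A'/E$. Take a loop through $z$, $c-\frac12$ and $\bar z$. The integral of $E'/E$ over its left half is $d-H-uy/\pi$. The remainder is $\oint K'/E$, which is $O(1)$ after moving the loop to $\Sigma$.

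Similarly,
$$\var N_c=\tr M'-\tr M'^2=\oint\!\!\oint\frac{A[w,w']\,(E-A)[w,w']}{E(w)E(w')}\,dw\,dw'.$$
Put $D=K(w)-K(w')$, and let $\sigma$ be $1$ to the right of $\cL$ and $-1$ to the left. The integrand equals
$$\frac1{(w-w')^2}\left(-\frac{D^2}{E(w)E(w')}+\frac{\sigma(w)D}{E(w')}-\frac{\sigma(w')D}{E(w)}-\one_{\sigma(w)\ne\sigma(w')}\right).$$
Start with nested loops. The inner one, for $w$, crosses $\cL$ at heights $\pm(y-\omega)$, and the outer one crosses at heights $\pm(y+\omega)$. We deform the loops separately for each of the four terms, keeping the crossing points fixed.

If $E(w)$ is absent from the term, collapse both halves of the inner loop onto the segment of $\cL$ between its crossing points. If $E(w')$ is absent, push both halves of the outer loop onto the two rays of $\cL$ beyond its crossing points. Then move any remaining loop to $\Sigma$, with the local segments shifted vertically by $\omega$.

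The first term is regular at $w=w'$. On the local segments it has $D/(w-w')=O(1/\omega)$, so it contributes $O(1)$. In each of the next two terms, a point of a local segment is at distance at least $2\omega$ from the collapsed loop. These terms contribute $O(\omega^{-1})\cdot O(\omega)$. The non-local parts of $\Sigma$ are negligible in all three. The last term contributes $O(\log(y/\omega))$.
\end{proof}

By Lemma \ref{formulas}(d), for every fixed $\vartheta$ we now have
\begin{equation}\label{mgf}
\E\exp\bigl(\vartheta\,|N_c-H-uy/\pi|\bigr)=n^{O(1)}.
\end{equation}
So for $h=H+O(\log^2n)$ the square $[h,c]$ belongs to $\lambda$, and with high probability
\begin{equation}\label{loc}
U[h,c]=s(c)+\frac\pi y\bigl(h-H+O(\log n)\bigr).
\end{equation}
Since $\E U[h,c]^2=O(n^2)$, the same formula holds for $\E U[h,c]$.

\medskip

We next continue the arc to complex parameters. Fix an integer $c\in[\frac32c_1,\frac23c_2]$, and replace $c$ by $c+\tau$. Treat $z_+=z$ and $z_-=\bar z$ as independent variables. Then \eqref{ode} becomes a holomorphic system, in which $\theta/y$ is the divided difference of $\psi(\,\cdot-c-\tau+1)$ at $z_+$ and $z_-$.

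By (R2), $dz_\pm/d\tau=O(y/c)$ as long as $z_\pm$ have moved by at most $\kappa y$ and $|\tau|\le\kappa c$. So the solution exists for $|\tau|\le2R$, where $R$ is a small constant times $c$. It preserves the relations
\begin{equation}\label{inv}
S'(z_\pm)=0,\qquad S(z_+)-S(z_-)=2\pi\I H.
\end{equation}
Now $s$, $\alpha=(z_++z_-)/2$, $y=(z_+-z_-)/(2\I)$ and $\ell$ are holomorphic in $\tau$. If $R/c$ is small enough, then $y^2S''(z_\pm)$ stay within an arbitrarily small relative error of their initial values.

Call a function on the integers $|\tau|\le R$ \emph{tame} if it is bounded by $e^{O(\Lambda^2)}$ and differs negligibly from a polynomial of degree at most $\Lambda^4$. By Taylor expansion, a holomorphic function bounded by $e^{O(\Lambda^2)}$ on $|\tau|\le2R$ is tame.

\begin{lemma}\label{tame}
Let $u(\tau)=O(\Lambda/|y|)$ be holomorphic for $|\tau|\le 2R$ and real for real $\tau$. Let $0\le a,b\le v$ and $k=O(\Lambda)$. Then
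$$\ell^{\,b-a}\,\langle c+\tau+b\,|\,M_{c+\tau}^k\,|\,c+\tau+a\rangle,$$
evaluated at time $s(c+\tau)+u(\tau)$, is tame.
\end{lemma}

\begin{proof}
By the binomial theorem, it suffices to treat the powers of $M'=I-M_{c+\tau}$. Fix an integer $\tau$, and use the notation of Lemma \ref{contour} at $c+\tau$. For small $\gamma$, let $g=(I-\gamma M')^{-1}\PP(q_a/E)$. The generating function of the quantities in question is $\ell^{-1}\int_\cL Eg/q_{b+1}$. By Lemma \ref{formulas}(c),
$$g=\PP\bigl((q_a+f)/E\bigr),\qquad\text{where } f=\gamma\PP(Eg).$$

\emph{Step 1: integral equations.} Take a simple loop around the zeros of $E$ that crosses $\cL$ only at $z_\pm$. Let $\cL_0$ be the segment $[z_-,z_+]$. Put $\iota=1$ to the right of $\cL$ and $\iota=1/(1-\gamma)$ to the left. Define
$$F=\begin{cases}f&\text{right of }\cL,\\ f-\gamma Eg&\text{left of }\cL,\end{cases}\qquad G=\begin{cases}g&\text{outside the loop},\\ \iota\,(g-(q_a+f)/E)&\text{inside the loop}.\end{cases}$$
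Both are holomorphic off the contours and vanish at infinity. Write subscripts $r$ and $l$ for boundary values on $\cL$ from the right and from the left. Substitution gives the following complete list of jumps:
\begin{align*}
&G_{\rm out}-G_{\rm in}=\iota(q_a+F)/E&&\text{on the loop},\\
&F_r-F_l=\gamma EG&&\text{on }\cL\setminus\cL_0,\\
&(1-\gamma)F_r-F_l=\gamma(EG_r+q_a),\qquad G_r=(1-\gamma)G_l&&\text{on }\cL_0.
\end{align*}
We remove the factors $1-\gamma$ as in the method of Deift and Zhou \cite{DZ}. Let $\chi=((w-z_+)/(w-z_-))^{\varsigma}$, with a cut along $\cL_0$ and with $\varsigma=O(\gamma)$ chosen so that $\chi_l=(1-\gamma)\chi_r$. Then $\chi G$ has no jump on $\cL$. Cauchy's formula for $\chi G$ and $F/\chi$ gives
\begin{equation}\label{system}
\begin{aligned}
G_r(\zeta)&=\oint_\Sigma\frac{\chi(w)}{\chi_r(\zeta)}\,\frac{\iota\,(q_a+F)(w)}{E(w)}\,\frac{dw}{\zeta-w},&&\zeta\in\cL,\\
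F(w)&=\gamma\int_\cL\frac{\chi(w)}{\chi_l(\zeta)}\,\bigl(EG_r+\one_{\cL_0}q_a\bigr)(\zeta)\,\frac{d\zeta}{w-\zeta},&&w\notin\cL.
\end{aligned}
\end{equation}
Here we have moved the loop to $\Sigma$, which is allowed because $F$ is holomorphic off $\cL$. Let $\cL_1$ be the broken line from $z_-$ through $\alpha+y$ to $z_+$. On $\cL_0$ we have $Eg=EG_r+q_a+F_r$, so the generating function equals
\begin{equation}\label{output}
\frac1\ell\int_\cL\frac{EG_r}{q_{b+1}}+\frac1\ell\int_{\cL_1}\frac{q_a+F}{q_{b+1}}.
\end{equation}

\emph{Step 2: localization.} Regard \eqref{system} as a linear system for $G_r\in L^2(\cL)$ and $F\in L^2(\Sigma\cup\cL_1)$. At distances $\xi$ and $\eta$ from $z_\pm$ along two of the contours, the kernel $\chi(w)/(\chi(\zeta)(w-\zeta))$ is $O((\xi/\eta)^{\pm\Re\varsigma}/(\xi+\eta))$. By Schur's test it is bounded on $L^2$ for $|\varsigma|\le1/4$. The non-local part of $\Sigma$ adds $n^{O(1)}$ to the norm.

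The functions $q_a$ are bounded by $e^{O(\Lambda)}$ on $\cL_0$, $\cL_1$ and the local segments. The same is true of $1/q_{b+1}$ on $\cL\cup\cL_1$. So the Neumann series for \eqref{system} converges for $|\gamma|\le e^{-C\Lambda}$. By Lemma \ref{contour}, \eqref{output} changes negligibly if, off the local segments, we replace $E$ on $\cL$ and $1/E$ on $\Sigma$ by zero.

\emph{Step 3: complex $\tau$.} In the coordinate $(w-\alpha)/y$, the remaining contours and the function $\chi$ do not depend on $\tau$. Apart from an overall factor $y/\ell$, the dependence on $\tau$ is only through $q_a$, $q_{b+1}$ and
$$E=\exp\bigl(S(w)-\tfrac12(S(z_+)+S(z_-))+u(w-\alpha)\bigr).$$
These are holomorphic for $|\tau|\le2R$. By \eqref{inv}, near $z_\pm$ the exponent is
$$\pm\pi\I H+\tfrac12S''(z_\pm)(w-z_\pm)^2(1+O(r))+O(\Lambda).$$
The point is that $H$ is real. So even for complex $\tau$, the function $E$ on the vertical segments and $1/E$ on the horizontal ones are bounded by $e^{O(\Lambda)}$. The bounds on $q_a$ and $1/q_{b+1}$ persist too.

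Hence the localized version of \eqref{output} is holomorphic and bounded by $e^{O(\Lambda)}$ for $|\tau|\le2R$ and $|\gamma|\le e^{-C\Lambda}$. Extracting the coefficient of $\gamma^k$ multiplies this bound, and the error in Step 2, by $e^{O(\Lambda^2)}$.
\end{proof}

\begin{lemma}\label{lip}
Let $h=H+O(\log^2n)$ and $v\ge1$, and put $\Phi(c)=\P(U[h,c+v]<U[h+1,c])$. Then $\Phi(c+1)-\Phi(c)=O(\Lambda^{12}/c)$ for integers $c\in[\frac32c_1,\frac23c_2]$.
\end{lemma}

\begin{proof}
Look at the moment when $[h,c+v]$ is added. This gives
$$\Phi(c)=\int_0^\infty\E\bigl[\rho_{c+v}\one_{N_c=h}\one_{N_{c+v}=h}\bigr]\,ds.$$
Replace $c$ by $c+\tau$. By \eqref{loc}, we may restrict to times $s(c+\tau)+u$ with $|u|\le\Lambda/y(c)$, at a cost of $O(n^{-10})$.

Let $\sigma_m$ be the Taylor polynomial of degree $m$ of $\sin(\pi x)/(\pi x)$. For integers $x$,
$$|\sigma_m(x)|\le e^{\pi|x|},\qquad|\sigma_m(x)-\one_{x=0}|\le2^{-m}e^{2\pi|x|}.$$
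In our range of times the rate $\rho$ is at most $n^3$, and both counts have mean $h+O(\Lambda)$. Take $m=\lceil C\Lambda\rceil$. By \eqref{mgf}, replacing both indicators by $\sigma_m(N-h)$ costs $O(n^{-10})$.

The integrand is now a linear combination of Taylor coefficients in $\gamma,\beta$, of order at most $2m$, of the second expression in Lemma \ref{formulas}(a). Expand the determinant as $\exp\tr\log$. We obtain a polynomial of degree $O(\Lambda)$ in the quantities of Lemma \ref{tame}, in $\ell$, and in the traces $\tr M_{c+\tau}^k$, $k=O(\Lambda)$. Indeed, the powers of $\ell$ cancel around each cycle, except for a single factor $\ell$ from the term with $\epsilon$. The coefficients of this polynomial do not depend on $\tau$, and their absolute values sum to $n^{O(\Lambda)}$.

For the traces, pass from $\tau$ to $\tau+1$ in two steps. First replace $M_{c+\tau}$ by $M_{c+\tau+1}=M_{c+\tau}-|c+\tau\rangle\langle c+\tau|$. Then advance the time by $s(c+\tau+1)-s(c+\tau)=O(1/\alpha)$, using Lemma \ref{formulas}(b) and a linear parametrization of this time interval. Both increments are, up to an integration over the parameter, polynomials of degree $O(\Lambda)$ in tame functions. Summing over $\tau$, we see that each trace differs negligibly from a polynomial in $\tau$ of degree $O(\Lambda^5)$. The traces are also at most $n$, by Lemma \ref{formulas}(a) and (d).

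All these operations multiply errors by at most $e^{O(\Lambda^3)}$, so negligible errors stay negligible. Thus $\Phi(c+\tau)$ is within $O(n^{-10})$ of a polynomial of degree $O(\Lambda^6)$ for $|\tau|\le R$. Apply Lemma \ref{poly}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arc}]
By Lemma \ref{lip}, it remains to choose $h$ and $v$ so that $\Phi$ passes $1/2$. We have $\Phi(c)=\P(Y<Z)$, where
$$Y=U[h,c+v]-U[h,c],\qquad Z=U[h+1,c]-U[h,c].$$
Both variables are positive and have log-concave laws.

Let $I'$ be a set of $\lceil\Lambda/\theta(c')\rceil=o(c_1)$ consecutive integers next to $c'$. Let $g_h'$ be the average of $\E Z$ over $c\in I'$, multiplied by $y(c')/\theta(c')$. Define $I''$ and $g_h''$ from $c''$ in the same way.

Average over the integers $h\in(H,H+\log^2n]$. The sums telescope, and by \eqref{loc} the averages of $g_h'$ and $g_h''$ are $(1+o(1))\pi/\theta(c')$ and $(1+o(1))\pi/\theta(c'')$. So some $h$ satisfies
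$$g_h''-\tfrac14\,10^6\,g_h'\ge2/\theta(c'')\ge10^6.$$
Put $v=\lfloor g_h''/1000\rfloor$. By \eqref{loc}, $v=O(\log n/\theta(c''))$, which is in the allowed range along the whole arc. We also have $g_h''\ge1000v$ and $v\ge100g_h'$.

The sums of $\E Y$ over $I'$ and over $I''$ telescope as well. By \eqref{loc} and \eqref{ode}, the average of $\E Y$ over either set is $(1+o(1))v\theta/y$, evaluated at $c'$ or $c''$ respectively. Hence some $c\in I''$ has $\E Z\ge24\,\E Y$, and some $c\in I'$ has $\E Y\ge24\,\E Z$. By Lemma \ref{lc}, $\Phi>1/2$ at the first of these and $\Phi<1/2$ at the second.
\end{proof}

\end{document}
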